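\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of tight sum of squares bounds\\ for the ordering principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, elementary proof that the sum of squares (SOS) degree of the ordering principle on $n$ elements lies between $\sqrt{n/8}$ and $3\sqrt{n}+5$. This implies Potechin's lower bound of $\Omega(n^{\frac12-\epsilon})$ and upper bound of $O(\sqrt{n}\log n)$, and it closes the gap between them. The lower bound comes from conditioning on the rank of one element and taking a finite difference.
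\end{abstract}

\section{Introduction}
A basic way to compare proof systems is to ask what width or degree each of them needs to prove the same statement. Here the proof system is the sum of squares hierarchy (SOS), and the statement is the ordering principle: every total ordering of $n$ elements has a first element.

Krishnamurthy \cite{Kri85} proposed this principle as a hard example for resolution, but St{\aa}lmarck \cite{Sta96} found resolution proofs of polynomial size. Even so, suitable encodings of it need width $\Omega(n)$ in resolution \cite{BG01}, degree $\Omega(n)$ in polynomial calculus \cite{GL10}, and rank $\Omega(n)$ in the Sherali-Adams hierarchy \cite{DMR09}. The last of these bounds has been extended to stronger variants of Sherali-Adams \cite{DGGM20,FGIM26}.

Potechin \cite{Pot20} discovered that SOS behaves differently. He proved that degree $O(\sqrt{n}\log n)$ is sufficient and that degree $\Omega(n^{\frac12-\epsilon})$ is necessary for every $\epsilon>0$. His proof of the lower bound, which is the only one we know of, is long. It uses a symmetry reduction theorem for sums of squares, Laguerre polynomials, high order numerical integration, and tail estimates. We show that none of these tools is needed.

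\subsection{Our Results}
We prove the following two theorems for every $n\geq 1$. The encoding and the notion of degree are those of \cite{Pot20}.
\begin{theorem}\label{thm:upper}
The ordering principle on $n$ elements has an SOS proof of degree at most $3\sqrt{n}+5$.
\end{theorem}
\begin{theorem}\label{thm:lower}
Every SOS proof of the ordering principle on $n$ elements has degree at least $\sqrt{n/8}$.
\end{theorem}
These imply Theorems 1.1 and 1.2 of \cite{Pot20}, the latter with $C_\epsilon=\frac13$ for every $\epsilon$. In Appendix \ref{app:boolean} we obtain degree $\Theta(\sqrt n)$ for the encoding with Boolean auxiliary variables as well.

Our proofs are self-contained, but several ideas in them are borrowed. From \cite{Pot20} we take the pseudo-expectation values, the treatment of the auxiliary variables, the plan of the upper bound, and the idea of conditioning on the rank of the first element of a distinguished set. Our reduction to one variable is in the spirit of Minsky-Papert symmetrization \cite{MP69}. Evaluating a polynomial at perfect squares is the idea behind \v{S}palek's dual polynomial for OR \cite{Spa08}, which builds on ideas of Buhrman and Szegedy, and Bun and Thaler \cite{BT13} use multiples of squares in the same way. Our main contribution is Theorem \ref{thm:positivity}, a positivity statement for random orderings which connects these ideas and replaces the analysis in Sections 6--10 of \cite{Pot20}.

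\subsection{Outline}
Section \ref{sec:prelim} contains the definitions and Section \ref{sec:E} sets up the pseudo-expectation values. The upper bound is in Section \ref{sec:upper}. The lower bound is in Sections \ref{sec:overview}--\ref{sec:together}, which do not depend on Section \ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}
In this section, we fix the proof system and the encoding. All polynomials have real coefficients, and $\binom{t}{s}$ denotes the polynomial $t(t-1)\cdots(t-s+1)/s!$ in $t$.

\subsection{SOS Proofs and Pseudo-expectation Values}
\begin{definition}
A degree $d$ SOS proof that the equations $\{s_i=0\}$ have no real solution is a polynomial identity
\[
-1=\sum_i f_is_i+\sum_j g_j^2
\]
in which every $f_is_i$ and every $g_j^2$ has degree at most $d$.
\end{definition}
\begin{definition}\label{def:pe}
A real linear functional $\tilde E$ on polynomials gives degree $d$ pseudo-expectation values for $\{s_i=0\}$ if
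\begin{enumerate}
\item $\tilde E[1]=1$,
\item $\tilde E[fs_i]=0$ for all $f,i$ with $\deg(fs_i)\leq d$,
\item $\tilde E[g^2]\geq 0$ for all $g$ with $\deg g\leq d/2$.
\end{enumerate}
\end{definition}
Such a functional rules out a degree $d$ SOS proof, since it would send the left side of the identity to $-1$ and the right side to a non-negative number.

\subsection{The Ordering Principle Equations}
For distinct $i,j\in[n]$, the variable $x_{ij}$ indicates that $i$ comes before $j$. There are also auxiliary variables $z_1,\dots,z_n$. We write
\[
r_j=\sum_{i\neq j}x_{ij},\qquad w_j=r_j-1.
\]
\begin{definition}\label{def:equations}
The ordering principle equations are the following, where indices with different names are distinct.
\begin{enumerate}
\item $x_{ij}^2=x_{ij}$ and $x_{ij}+x_{ji}=1$ (ordering)
\item $x_{ij}x_{jk}(1-x_{ik})=0$ (transitivity)
\item $r_j=1+z_j^2$ (non-minimality)
\end{enumerate}
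An SOS proof of the ordering principle is an SOS proof that they have no real solution.
\end{definition}
We identify an ordering of $[n]$ with the values it gives to the $x_{ij}$. On an ordering, $r_j\in\{0,\dots,n-1\}$ counts the elements before $j$, and we call it the rank of $j$. We write $E$ for expectation over a uniformly random ordering. Note that each $r_j$ is then uniform on $\{0,\dots,n-1\}$.

\section{Pseudo-expectation Values from a Random Ordering}\label{sec:E}
In this section, we describe the functional of \cite[Section 3]{Pot20} as an average over complex solutions, and we recall how its auxiliary variables are eliminated.

\begin{definition}
Choose a uniformly random ordering and set $z_j=\pm\sqrt{w_j}$ with independent uniform signs, so that $z_j=\pm\sqrt{-1}$ for the first element $j$. We let $\tilde E_n[f]$ be the expected value of $f$ at this random point.
\end{definition}
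A monomial containing an odd power of some $z_j$ averages to zero, and every other monomial takes real values. Thus $\tilde E_n$ is real.

\begin{lemma}\label{lem:decomposition}
Suppose that $E\big[h^2\prod_{j\in A}w_j\big]\geq0$ for all $A\subseteq[n]$ and all polynomials $h(x)$ with $|A|+\deg h\leq d/2$. Then $\tilde E_n$ gives degree $d$ pseudo-expectation values.
\end{lemma}
\begin{proof}
The random point satisfies all of the equations, which gives the first two conditions of Definition \ref{def:pe}. For the third, let $\deg g\leq d/2$. Replacing $z_j^2$ by $w_j$ does not change the value of $g$ at the random point and does not increase its degree. So we may assume that $g=\sum_A h_A(x)\prod_{j\in A}z_j$, where each nonzero term has $|A|+\deg h_A\leq d/2$. The random signs cancel the cross terms in $g^2$, leaving
\[
\tilde E_n[g^2]=\sum_A E\Big[h_A^2\prod_{j\in A}w_j\Big]\geq 0.\qedhere
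\]
\end{proof}

\section{$O(\sqrt n)$ Degree SOS Upper Bound}\label{sec:upper}
In this section, we prove Theorem \ref{thm:upper}. Following the plan of \cite{Pot20}, we find a polynomial $q$ with $\tilde E_n[(z_jq(r_j))^2]<0$ and then derive from the equations that $\sum_j(z_jq(r_j))^2$ is a negative constant.

\subsection{A Square with Negative Pseudo-expectation}
We use a power of the Dirichlet kernel, in the manner of Jackson's kernels \cite{Jac30}. This choice is what removes the logarithm. Let $\ell\geq0$ be the least integer with $2\ell+1\geq\sqrt n$.
\begin{lemma}\label{lem:kernel}
There is a polynomial $q$ of degree at most $3\ell$ with $\sum_{k=0}^{n-1}(k-1)q(k)^2<0$.
\end{lemma}
\begin{proof}
Let $T_i$ be the Chebyshev polynomial of degree $i$, defined by $T_i(\cos\theta)=\cos(i\theta)$, and put $p(y)=1+2\sum_{i=1}^{\ell}T_i(1-2y)$. Then $p(0)=2\ell+1$, and by telescoping,
\[
\sin\theta\cdot p(\sin^2\theta)=\sin\theta+\sum_{i=1}^{\ell}2\sin\theta\cos(2i\theta)=\sin((2\ell+1)\theta).
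\]
Hence $p(y)^2\leq 1/y$ for $0<y\leq1$. Take $q(t)=p(t/n)^3$. Then $q(0)^2\geq n^3$ and $q(k)^2\leq n^3/k^3$ for $1\leq k\leq n$, so
\[
\sum_{k=0}^{n-1}(k-1)q(k)^2\leq n^3\Big(-1+\sum_{k\geq2}\frac1{k^2}\Big)<0.\qedhere
\]
\end{proof}

\subsection{Turning the Square into an SOS Proof}
Write $f\equiv_D g$ if $f-g=\sum_i f_is_i$, where the $s_i=0$ are ordering or transitivity equations and each $f_is_i$ has degree at most $D$. We first derive that every nonempty set has exactly one last element.

\begin{lemma}\label{lem:last}
For nonempty $S\subseteq[n]$, let $\Phi_S=\sum_{j\in S}\prod_{i\in S\setminus\{j\}}x_{ij}$. Then $\Phi_S\equiv_{|S|}1$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. If $|S|=1$ then $\Phi_S=1$. Otherwise, take distinct $a,b\in S$ and consider the term of $x_{ab}\Phi_S$ indexed by $j$, which is a monomial of degree $|S|$.
\begin{enumerate}
\item If $j=a$, the term can be dropped, because $x_{ab}x_{ba}\equiv_2 0$.
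\item If $j=b$, its factor $x_{aj}$ can be dropped, because $x_{ab}^2\equiv_2x_{ab}$.
\item If $j\notin\{a,b\}$, its factor $x_{aj}$ can be dropped, because $x_{ab}x_{bj}x_{aj}\equiv_3x_{ab}x_{bj}$.
\end{enumerate}
Thus $x_{ab}\Phi_S\equiv_{|S|}x_{ab}\Phi_{S\setminus\{a\}}\equiv_{|S|}x_{ab}$, using the inductive hypothesis. In the same way, $x_{ba}\Phi_S\equiv_{|S|}x_{ba}$. Add these relations and use $x_{ab}+x_{ba}\equiv_1 1$.
\end{proof}

\begin{corollary}\label{cor:ranks}
If $Q$ is a univariate polynomial of degree less than $D$ then
\[
\sum_{j=1}^nQ(r_j)\equiv_D\sum_{k=0}^{n-1}Q(k).
\]
\end{corollary}
\begin{proof}
By linearity, we may take $Q(t)=\binom ts$ with $s<D$. The equations $x_{ij}^2=x_{ij}$ reduce $\binom{r_j}{s}$, within degree $s$, to the unique multilinear polynomial with the same values on Boolean inputs. This is the sum of all products of $s$ distinct variables from $\{x_{ij}:i\neq j\}$. Summing over $j$ and applying Lemma \ref{lem:last},
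\[
\sum_{j=1}^n\binom{r_j}{s}\equiv_D\sum_{|S|=s+1}\Phi_S\equiv_D\binom n{s+1}=\sum_{k=0}^{n-1}\binom ks.\qedhere
\]
\end{proof}
\begin{remark}
Apart from the degree bound, Corollary \ref{cor:ranks} is a special case of the averaging identity in \cite[Section 4.2]{Pot20}. Comments in the arXiv source of that paper also suggest deriving this case from $\Phi_S=1$. There, the identities are obtained by splitting into all orderings of $S$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $q$ from Lemma \ref{lem:kernel}, and put $Q(t)=(t-1)q(t)^2$ and $\gamma=-\sum_{k=0}^{n-1}Q(k)>0$. By Corollary \ref{cor:ranks},
\[
-\gamma\equiv_{6\ell+2}\sum_{j=1}^nQ(r_j)=\sum_{j=1}^nq(r_j)^2(r_j-1-z_j^2)+\sum_{j=1}^n\big(z_jq(r_j)\big)^2.
\]
After division by $\gamma$, this is an SOS proof of degree $6\ell+2$. Since $2\ell-1<\sqrt n$, we have $6\ell+2<3\sqrt n+5$.
\end{proof}

\section{Lower Bound Overview}\label{sec:overview}
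The polynomial $h^2\prod_{j\in A}w_j$ in Lemma \ref{lem:decomposition} has low degree, and it can only be negative on orderings whose first element is in $A$. These turn out to be the only properties that matter.

\begin{theorem}\label{thm:positivity}
Let $A\subseteq[n]$, and let $F(x)$ be a polynomial of degree at most $D$ which is non-negative on every ordering whose first element is not in $A$. If $2(|A|+2D)^2<n$ then $E[F]\geq0$.
\end{theorem}
The proof has two ingredients.
\begin{enumerate}
\item In Section \ref{sec:reduction}, we restrict to the orderings in which a given $a\in A$ precedes the rest of $A$. We show that the contribution of those with $r_a=k$ is a low degree polynomial in $k$.
\item In Section \ref{sec:univariate}, we show that if a low degree polynomial is non-negative at $1,\dots,n-1$ then its value at $0$ cannot outweigh these values.
\end{enumerate}
We combine them in Section \ref{sec:together}.

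\begin{remark}
In \cite{Pot20}, the rank of the first distinguished element is treated as a non-uniform distribution, which is then approximated by an exponential density. But the probabilities of this distribution are themselves a low degree polynomial in the rank. We leave them inside the polynomial, so our distribution stays uniform and there is nothing to approximate.
\end{remark}

\section{Reducing to a Single Variable}\label{sec:reduction}
For $a\in A$, let $I_a=\prod_{j\in A\setminus\{a\}}x_{aj}$ be the indicator that $a$ precedes the rest of $A$.
\begin{lemma}\label{lem:reduction}
Let $a\in A$ and let $F(x)$ have degree at most $D$. There is a polynomial $P_a$ of degree less than $|A|+2D$ such that $P_a(k)=E[I_aF\mid r_a=k]$ for all $k\in\{0,\dots,n-1\}$.
\end{lemma}
\begin{proof}
Each monomial of $I_aF$ depends only on the relative order of a set $S\supseteq A$ with $|S|\leq|A|+2D$. By linearity, it is enough to consider the indicator that $S$ appears in one prescribed order. Say this order has $u$ elements before $a$ and $v$ elements after $a$.

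Given $r_a=k$, these $u+v$ elements occupy a uniformly random tuple of distinct positions among the other $n-1$ positions. A tuple giving the prescribed order is determined by a choice of $u$ of the $k$ positions before $a$ and $v$ of the $n-1-k$ positions after $a$. So the conditional probability is
\[
\frac{\binom ku\binom{n-1-k}{v}}{(u+v)!\binom{n-1}{u+v}}
\]
for all $k\in\{0,\dots,n-1\}$. This is a polynomial in $k$ of degree $u+v=|S|-1$.
\end{proof}

\section{Analyzing the Single Variable}\label{sec:univariate}
The following inequality is where $\sqrt n$ enters the lower bound.
\begin{lemma}\label{lem:univariate}
Let $m\geq1$ be an integer with $2m^2<n$. If $P$ is a polynomial of degree less than $m$ and $P(k)\geq0$ for all $k\in\{1,\dots,n-1\}$ then $\sum_{k=0}^{n-1}P(k)\geq0$.
\end{lemma}
\begin{proof}
Let $c\in\{1,2\}$. The polynomial $t\mapsto P(ct^2)$ has degree less than $2m$, so its finite difference of order $2m$ vanishes:
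\[
\sum_{i=-m}^{m}(-1)^i\binom{2m}{m+i}P(ci^2)=0.
\]
We have $\binom{2m}{m+i}\leq\binom{2m}{m}$, and $P(ci^2)\geq0$ for $1\leq|i|\leq m$. Dividing by $\binom{2m}{m}$ therefore gives
\[
P(0)+2\sum_{i=1}^mP(ci^2)\geq0.
\]
Now average this over $c=1$ and $c=2$. As $\sqrt2$ is irrational, the $2m$ numbers $i^2$ and $2i^2$ with $1\leq i\leq m$ are distinct elements of $\{1,\dots,n-1\}$. Hence
\[
0\leq P(0)+\sum_{i=1}^mP(i^2)+\sum_{i=1}^mP(2i^2)\leq\sum_{k=0}^{n-1}P(k).\qedhere
\]
\end{proof}

\section{Putting the Pieces Together}\label{sec:together}
\begin{proof}[Proof of Theorem \ref{thm:positivity}]
If $A$ is empty then $F$ is non-negative on all orderings. Otherwise $\sum_{a\in A}I_a=1$ on every ordering, so it is enough to show that $E[I_aF]\geq0$ for each $a\in A$.

Take $P_a$ from Lemma \ref{lem:reduction}. If $I_a=1$ and $r_a\geq1$ then the first element of the ordering precedes $a$, so it is not in $A$, and $F\geq0$. Thus $P_a(k)\geq0$ for $k\in\{1,\dots,n-1\}$. By Lemma \ref{lem:univariate} with $m=|A|+2D$,
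\[
E[I_aF]=\frac1n\sum_{k=0}^{n-1}P_a(k)\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that $8d^2<n$, and let $|A|+\deg h\leq d/2$. The polynomial $F=h^2\prod_{j\in A}w_j$ has degree at most $D=|A|+2\deg h$, and it is non-negative on every ordering whose first element is not in $A$. Since $|A|+2D=3|A|+4\deg h\leq2d$, Theorem \ref{thm:positivity} gives $E[F]\geq0$. By Lemma \ref{lem:decomposition}, $\tilde E_n$ gives degree $d$ pseudo-expectation values, so there is no SOS proof of degree $d$.
\end{proof}

\section{Conclusion}
We have shown by elementary means that the SOS degree of the ordering principle is $\Theta(\sqrt n)$. Our argument leaves the following questions unanswered, the last two of which were raised in \cite{Pot20}.
\begin{enumerate}
\item Does the degree divided by $\sqrt n$ converge, and if so, to what constant?
\item What is the SOS degree of the ordering principle on a sparse expander?
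\item Is the size/degree trade-off of Atserias and Hakoniemi \cite{AH18} optimal?
\end{enumerate}

\appendix
\section{The Ordering Principle with Boolean Auxiliary Variables}\label{app:boolean}
In this appendix, we apply Theorem \ref{thm:positivity} to the second encoding studied in \cite{Pot20}.

\subsection{The Equations}
Replace each $z_j$ by a block of variables $z_{j1},\dots,z_{jM}$, and replace the non-minimality equations by
\[
z_{jk}^2=z_{jk},\qquad r_j=1+\sum_{k=1}^Mz_{jk}^2.
\]
The degree $d$ lower bound in \cite[Appendix A]{Pot20} assumes that $M=\Omega(nd)$, and a remark there predicts that $M\geq n-2$ is enough. We confirm this.
\begin{theorem}\label{thm:boolean}
If $n\geq3$ and $M\geq n-2$ then these equations have an SOS proof of infeasibility of degree at most $3\sqrt n+5$, but none of degree $d\leq\sqrt n/4$.
\end{theorem}
For the upper bound, replace $z_j^2$ by $\sum_kz_{jk}^2$ in the proof of Theorem \ref{thm:upper}. For the lower bound, fix $d\leq\sqrt n/4$ and note that $d<M$.

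\subsection{The Pseudo-expectation Values}
We use the functional from \cite{Pot20}, which treats each block like Grigoriev's functional for knapsack \cite{Gri01}. We work modulo $z_{jk}^2=z_{jk}$, so every monomial is a monomial in $x$ times $\prod_jz_{j,K_j}$, where $K_j\subseteq[M]$ and $z_{j,K}=\prod_{k\in K}z_{jk}$.

Put $c_s(t)=\binom ts/\binom Ms$, and let $L_j$ be the linear map which replaces the factor $z_{j,K_j}$ of each monomial by $c_{|K_j|}(w_j)$. These maps commute, satisfy $L_j^2=L_j$, and do not increase degree. If $f$ does not involve block $j$ then $L_jf=f$ and $L_j(fg)=fL_jg$. We set
\[
L=L_1\cdots L_n,\qquad\tilde E[f]=E[Lf].
\]
Clearly $\tilde E[1]=1$. As $L$ commutes with multiplication by polynomials in $x$, $\tilde E$ vanishes on multiples of the ordering and transitivity equations. Finally, if $|K|=s<M$ then
\[
L_j\Big(z_{j,K}\Big(\sum_{k=1}^Mz_{jk}-w_j\Big)\Big)=(s-w_j)c_s(w_j)+(M-s)c_{s+1}(w_j)=0.
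\]
So $\tilde E$ also vanishes on the multiples of the non-minimality equations of degree at most $d$.

\subsection{Non-negativity on Squares}
Let $\deg g\leq d/2$. As in \cite{Pot20}, we split $g$ according to the blocks it depends on. We do this with the Efron-Stein formula \cite{ES81}:
\[
g=\sum_{A\subseteq[n]}g_A,\qquad g_A=\Big(\prod_{j\in A}(\mathrm{Id}-L_j)\prod_{j\notin A}L_j\Big)g.
\]
We make three observations.
\begin{enumerate}
\item A monomial of $g$ involves at most $d/2$ blocks, and $\mathrm{Id}-L_j$ sends it to zero if it does not involve block $j$. So $g_A=0$ unless $|A|\leq d/2$. Also, $L(g_A^2)$ has degree at most $d$.
\item The polynomial $g_A$ involves only the blocks in $A$, and $L_jg_A=0$ for $j\in A$. If $j\in A\setminus B$, it follows that $L_j(g_Ag_B)=g_BL_jg_A=0$. Hence $\tilde E[g^2]=\sum_AE[L(g_A^2)]$.
\item Fix an ordering whose first element is not in $A$. For $j\in A$ we have $w_j\in\{0,\dots,M\}$, so $c_{|K|}(w_j)$ is the expected value of $z_{j,K}$ when block $j$ is a uniformly random Boolean vector with $w_j$ ones. Choose these vectors independently. The value of $L(g_A^2)$ on this ordering is then the expected value of $g_A^2$, which is non-negative.
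\end{enumerate}
Since $2(d/2+2d)^2\leq\frac{25}{32}n<n$, Theorem \ref{thm:positivity} applies to $F=L(g_A^2)$ whenever $|A|\leq d/2$. Therefore $\tilde E[g^2]\geq0$, which completes the proof of Theorem \ref{thm:boolean}.

\end{document}
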